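\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\VL}{\mathbf{V}=\mathbf{L}}
\newcommand{\ww}{\omega^\omega}

\begin{document}

\title{Baire category, Maharam's question, and special $\mathbf{\Pi}^1_1$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Maharam asked if the measures in a $\sigma$-finite disintegration must be $\sigma$-finite in a uniform way. Backs, Jackson and Mauldin answered no under CH, and under $\VL$ they obtained a counterexample from a ``special'' $\mathbf{\Pi}^1_1$ set. We prove both results by one short argument: in each fiber, take a countable set which meets the large Borel sets listed so far and misses the small ones. Under CH, small means meager. Under $\VL$, it means meager in a space of tagged forests, and one application of Kond\^o's theorem makes the resulting set coanalytic. We also determine exactly which closed sets with disjoint perfect sections contain a special set.
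\end{abstract}

\maketitle

\section{Introduction and Background} \label{sec:one}

To disintegrate a measure is to write it as an average of measures carried by the fibers of a map. When the fiber measures are infinite, one would like to cut all of them into finite pieces at once. Whether this can be done is an old question of Maharam. We begin with the definitions.

Let $X$ and $Y$ be Polish spaces, let $\phi\colon Y\to X$ be a Borel map, and let $\mu$ and $\nu$ be Borel measures on $Y$ and $X$.

\begin{defn}
A family $\{\mu_x : x\in X\}$ of Borel measures on $Y$ is a \textbf{disintegration} of $\mu$ with respect to $(\nu,\phi)$ if each $\mu_x$ is carried by $\phi^{-1}(x)$ and, for each Borel $B\subseteq Y$, the function $x\mapsto\mu_x(B)$ is Borel and has $\nu$-integral $\mu(B)$. It is \textbf{$\sigma$-finite} if each $\mu_x$ is. It is \textbf{uniformly $\sigma$-finite} if there are Borel sets $B_n\subseteq Y$ such that, for all $x$, each $\mu_x(B_n)$ is finite and $\mu_x(Y\setminus\bigcup_n B_n)=0$.
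\end{defn}

\begin{prob}[Maharam \cite{Mah}]
Must a $\sigma$-finite disintegration of a $\sigma$-finite measure be uniformly $\sigma$-finite?
\end{prob}

Graf and Mauldin \cite{GM} observed that it must be when the $\mu_x$ are locally finite. Backs, Jackson and Mauldin \cite{BJM} gave a negative answer under CH, and they report that Fremlin also pointed out this consequence of CH. Their main construction, under $\VL$, is of a coanalytic set with countable sections which they call special. Counting measure on its sections is a counterexample. That construction works with codes for complete theories, their Skolem term models, and the levels of $\mathbf{L}$ at which $\Sigma^1_2$ truth stabilizes. None of these is needed below. All our references to \cite{BJM} are to the arXiv version of 2013.

In section \ref{sec:two} we give the argument under CH. It is a fiberwise form of the classical construction of a Luzin set, and it is the pattern for the rest of the paper.

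In section \ref{sec:three} we recall the definition of a special subset of a closed set $P$. The proof of \cite[Theorem 4.3]{BJM} starts by fixing infinitely many disjoint Borel selections of $P$. Their existence is not listed among the hypotheses there. We show that it is necessary for the conclusion and that it is not automatic.

In section \ref{sec:four} we define, in ZFC, the $\sigma$-ideal which takes the place of the meager sets. The idea comes from Steel's forcing with tagged trees \cite{St}, although we use only Baire category. A related ideal on trees, built from one topology for each countable ordinal, was studied by Balcerzak, Ros{\l}anowski and Shelah \cite[\S5]{BRS}.

In section \ref{sec:five} we prove the main theorem, Theorem \ref{main}: under $\VL$, every $P$ which has such selections contains a special $\mathbf{\Pi}^1_1$ set. To keep the set coanalytic, we choose each point so complicated that the reason for choosing it is hyperarithmetic in it. This device goes back to Erd\H{o}s, Kunen and Mauldin \cite{EKM} and Miller \cite{Mi}, and we use it much as Vidny\'anszky does in \cite{Vi}. Coanalytic sets with countable sections which are not countable unions of $\mathbf{\Sigma}^1_2$ graphs were found by Jackson and Mauldin \cite{JM}. As in \cite{BJM}, we obtain this feature by continuing each section as far as the $\Delta^1_2$ reals go. Only standard descriptive set theory is quoted in the proofs.

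\section{A counterexample under CH} \label{sec:two}

We use the Montgomery--Novikov theorem \cite[16.1]{Ke}: if $B$ is a Borel subset of a product of two Polish spaces, then $\{x : B_x \text{ is meager}\}$ is Borel.

\begin{thm} \label{ch}
Assume CH. Some $\sigma$-finite measure has a $\sigma$-finite disintegration which is not uniformly $\sigma$-finite.
\end{thm}

\begin{proof}
Let $X=[0,1]$ and $Y=[0,1]^2$, and let $\phi$ be the first projection. List the points of $X$ as $x_\alpha$ and the Borel subsets of $Y$ as $B^\alpha$, for $\alpha<\omega_1$. For $x=x_\alpha$, let $M_x$ be the union of those sections $B^\beta_x$, $\beta\le\alpha$, which are meager. From each nonmeager $B^\beta_x$, $\beta\le\alpha$, choose a countably infinite set of points outside $M_x$. Let $G_x$ be the countable set of all points chosen, and put $\mu_x(B)=|B_x\cap G_x|$.

For each Borel $B$ and all but countably many $x$, the value $\mu_x(B)$ is $0$ if $B_x$ is meager and $\infty$ otherwise. Hence $x\mapsto\mu_x(B)$ is Borel. If $\nu$ is the unit mass at $0$, the $\mu_x$ form a $\sigma$-finite disintegration of the $\sigma$-finite measure $\mu_0$.

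Suppose $\mu_x(B_n)<\infty$ for all $x$ and $n$. Take an $x$ which is not exceptional for $Y$ or for any $B_n$. Then $\mu_x(B_n)=0$ for all $n$, while $\mu_x(Y)=\infty$. So $\bigcup_n B_n$ does not carry $\mu_x$.
\end{proof}

One cannot simply take $G_x$ to be the set of predecessors of $x$ in a well-ordering, as in the first argument of \cite[\S2]{BJM}. For that choice and $E=\{(x,t): x-t\in\mathbb{Q}\}$, the set $\{x:\mu_x(E)=0\}$ is a Vitali set.

\section{Special $\mathbf{\Pi}^1_1$ sets and the disintegrations they define} \label{sec:three}

From now on $X=Y=\ww$, and $P\subseteq X\times Y$ is a closed set whose sections $P_x$ are nonempty, perfect and pairwise disjoint. A \textbf{graph} is a subset of a product with at most one point in each section. Allowing partial functions in this way only strengthens (3) below.

\begin{defn}[\cite{BJM}] \label{special}
A $\mathbf{\Pi}^1_1$ set $G\subseteq P$ is \textbf{special} if
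\begin{enumerate}
\item every section $G_x$ is countably infinite;
\item $\{x : |B\cap G_x|\ge n\}$ is Borel for all $n\in\omega$ and all Borel $B\subseteq Y$;
\item $G$ is not a countable union of $\mathbf{\Pi}^1_1$ graphs;
\item for some nonempty perfect $H\subseteq X$, the set $G\cap(H\times Y)$ is a countable union of pairwise disjoint graphs of Borel functions on $H$.
\end{enumerate}
\end{defn}

The assumption made at the start of the proof of \cite[Theorem 4.3]{BJM} is this:
\begin{itemize}
\item[$(*)$] there are Borel maps $f_n\colon X\to Y$, $n\in\omega$, such that for every $x$ the points $f_n(x)$ are distinct and lie in $P_x$.
\end{itemize}
It clearly holds for $P^0=\{(x,y) : \forall i\ y(2i)=x(i)\}$, the set used there for Maharam's question.

\begin{prop} \label{nec}
If $P$ contains a special set, then $(*)$ holds. For some $P$, $(*)$ fails.
\end{prop}

\begin{proof}
By (2), $\{x:\overline{G_x}\cap V\ne\emptyset\}$ is Borel for every open $V$. The Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Ke} gives a sequence of Borel maps whose values at $x$ form a dense subset of the infinite set $\overline{G_x}\subseteq P_x$. Deleting repetitions gives $(*)$.

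There is a closed $C\subseteq\ww\times\ww$ with nonempty sections and no Borel uniformization \cite[18.17]{Ke}. Identify $Y$ with $(\ww)^3$ and let $P_x=\{x\}\times C_x\times\ww$. This $P$ has no Borel uniformization either.
\end{proof}

For completeness we prove the link with Maharam's question, \cite[Theorem 3.1]{BJM}.

\begin{thm} \label{dis}
Let $G\subseteq P^0$ be special. The measures $\mu_x(B)=|B\cap G_x|$ form a $\sigma$-finite disintegration of a $\sigma$-finite measure, and it is not uniformly $\sigma$-finite.
\end{thm}

\begin{proof}
Let $\phi(y)(i)=y(2i)$, let $\nu$ be any probability measure carried by $H$, and let $\mu=\int\mu_x\,d\nu(x)$. By (1) and (2) we have a $\sigma$-finite disintegration. If $g_n\colon H\to Y$ are the functions in (4), the Borel sets $\{y\in\phi^{-1}(H) : y=g_n(\phi(y))\}$ have $\mu$-measure $1$ and their union carries $\mu$. So $\mu$ is $\sigma$-finite.

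Suppose $(B_n)$ witnesses uniform $\sigma$-finiteness. Then $G_x$ is the union of the finite, hence closed, sets $B_n\cap G_x$. So $y\in G_x$ if and only if, for some $n$, every basic neighborhood $V$ of $y$ has $\mu_x(B_n\cap V)>0$. Thus $G$ is Borel. By the Luzin--Novikov theorem \cite[18.10]{Ke} it is a countable union of Borel graphs, contrary to (3).
\end{proof}

\section{Construction of a $\sigma$-ideal from tagged forests} \label{sec:four}

To make the construction of section \ref{sec:two} coanalytic, we need a notion of smallness for which every large Borel set has members coding arbitrarily large countable ordinals.

Let $T=\{t\in\ww : \forall n\ t(n)\le n\}$, a copy of the Cantor space. We read $t\in T$ as a forest on $\omega$: the node $n$ is a \textbf{child} of $m$ if $t(n)=m<n$, and it is a root if $t(n)=n$.

By an \textbf{order} we mean a countably infinite linear order. For an order $\Lambda$, let $Q_\Lambda$ be the set of pairs $(t,h)\in T\times\Lambda^\omega$ such that $h(n)<h(m)$ whenever $n$ is a child of $m$. We call $h(n)$ the \textbf{tag} of $n$. With $\Lambda$ discrete, $Q_\Lambda$ is a Polish space. A \textbf{$\Lambda$-condition} is a pair $p=(s,h)$ of finite sequences of equal length obeying the same rules. The members of $Q_\Lambda$ which extend $p$ form a basic open set $[p]$, which is nonempty because we can always add roots. A set $A\subseteq T$ is \textbf{meager on $p$} if $\{(t,h)\in[p] : t\in A\}$ is meager. It is \textbf{$\Lambda$-meager} if it is meager on the empty $\Lambda$-condition.

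An order is \textbf{$\xi$-long} if it has an initial segment of type $\omega\cdot\xi$. We identify this segment with the ordinal $\omega\xi$.

\begin{defn}
A Borel set $A\subseteq T$ is \textbf{small} if, for some $\xi<\omega_1$, it is $\Lambda$-meager for every $\xi$-long order $\Lambda$. Otherwise it is \textbf{large}.
\end{defn}

Small sets are closed under countable unions and Borel subsets, and $T$ is large.

Let $p$ be a $\Lambda$-condition and $p'$ a $\Lambda'$-condition. Write $p\sim_\xi p'$ if both orders are $\xi$-long, $p$ and $p'$ have the same finite forest, and the two tags of a node are equal whenever one of them is below $\omega\xi$. The next lemma is Steel's retagging lemma \cite{St} in this setting.

\begin{lem} \label{retag}
If $p\sim_{\xi+1}p'$ and $q$ extends $p$, then some extension $q'$ of $p'$ satisfies $q\sim_\xi q'$.
\end{lem}

\begin{proof}
Let $q=(s,h)$ have length $l$. Let $q'=(s,h')$, where the nodes of $p'$ keep their tags and each new node $n$ gets
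\[
h'(n)=\min\{h(n),\ \omega\xi+(l-n)\}<\omega(\xi+1).
\]
Suppose a new node $n$ is a child of $m$. If $m$ is new, both terms of the minimum are smaller for $n$ than for $m$. If $m$ is old, then either $h'(m)=h(m)>h(n)\ge h'(n)$, or $h'(m)$ lies above the whole segment $\omega(\xi+1)$. In all cases $h'(n)<h'(m)$. So $q'$ is a condition, and plainly $q\sim_\xi q'$.
\end{proof}

\begin{lem} \label{inv}
For each Borel $B\subseteq2^\omega\times T$ there is $\xi<\omega_1$ such that, whenever $x\in2^\omega$ and $p\sim_\xi p'$, the section $B_x$ is meager on $p$ if and only if it is meager on $p'$.
\end{lem}

\begin{proof}
We use induction on $B$, noting that if $\xi$ works then so does any larger ordinal. The set of $t\in T$ extending a finite sequence $s$ is nonmeager on $p$ exactly when the forest of some extension of $p$ extends $s$. So $\xi=1$ works for basic open rectangles, by Lemma \ref{retag}. For a countable union, take the supremum of the ordinals. Finally, by the Baire property, $T\setminus B_x$ is nonmeager on $p$ exactly when $B_x$ is meager on some extension of $p$. So if $\xi$ works for $B$, then $\xi+1$ works for its complement, again by Lemma \ref{retag}.
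\end{proof}

Applying this to empty conditions, we see that for $B$ and $\xi$ as in the lemma,
\begin{equation} \label{one}
B_x \text{ is small}\iff B_x \text{ is $\Lambda$-meager}, \qquad\text{for every $x$ and every $\xi$-long }\Lambda.
\end{equation}

Fix the usual Borel codes: a $\Pi^1_1$ set $D\subseteq\ww$ and a listing $(B^b)_{b\in D}$ of the Borel subsets of $2^\omega\times T$, such that ``$b\in D$ and $t\in B^b_x$'' and ``$b\in D$ and $t\notin B^b_x$'' are both $\Pi^1_1$ (see \cite[35.5]{Ke} and \cite[7B]{Mo}). Recall also that if $R\subseteq\ww\times\ww$ is $\Pi^1_1$, then so are $\{z : R_z\text{ is nonmeager}\}$ and $\{z : R_z\text{ is comeager}\}$ (see \cite{Ke73} or \cite[4F]{Mo}).

\begin{prop} \label{ideal}
\begin{enumerate}
\item[(a)] If $B\subseteq2^\omega\times T$ is Borel, then $\{x : B_x\text{ is large}\}$ is Borel.
\item[(b)] If $A$ is large and $\alpha<\omega_1$, then $A$ contains a well-founded forest with a node of rank $\alpha$.
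\item[(c)] The relations ``$b\in D$ and $B^b_x$ is small'' and ``$b\in D$ and $B^b_x$ is large'' are $\Sigma^1_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix one $\Lambda$ as in \eqref{one} and apply the Montgomery--Novikov theorem in $2^\omega\times Q_\Lambda$.

(b) By \eqref{one} for $B=2^\omega\times A$, there is a countably infinite ordinal $\lambda>\alpha$ such that $A$ is not $\lambda$-meager. Each of the following countably many requirements defines a dense open subset of $Q_\lambda$: some node has tag $\alpha$; and, for given $m\in\omega$ and $\beta<\lambda$, either $h(m)\le\beta$ or $m$ has a child with tag $\beta$. Take $(t,h)$ meeting them all, with $t\in A$. Then $t$ is well-founded and $h$ is its rank function.

(c) For an order $v$ on $\omega$, the $v$-conditions form a tree recursive in $v$, in which every node has infinitely many immediate successors. This identifies $Q_v$ with $\ww$, uniformly recursively in $v$. Hence ``$b\in D$ and $B^b_x$ is $v$-meager'' and ``$b\in D$ and $B^b_x$ is not $v$-meager'' are $\Pi^1_1$ in $(b,x,v)$. Now $B^b_x$ is small if and only if there is a well-ordering $w$ of $\omega$ such that $B^b_x$ is $v$-meager for every $v$ with an initial segment isomorphic to $w$. By \eqref{one}, it is large if and only if the same holds with ``not $v$-meager''. Having an initial segment isomorphic to $w$ is $\Sigma^1_1$, so both statements are $\Sigma^1_2$.
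\end{proof}

\section{Construction of a special $\mathbf{\Pi}^1_1$ set under $\VL$} \label{sec:five}

We need the following textbook facts.
\begin{enumerate}
\item[(F1)] Every $\Pi^1_1$ relation has a $\Pi^1_1$ uniformization (Kond\^o; \cite[4E.4]{Mo}).
\item[(F2)] The relation $z\in\Delta^1_1(t)$ is $\Pi^1_1$, the relation $z\in\Delta^1_2(x)$ is $\Sigma^1_2$, and $\Pi^1_1$ is closed under the quantifier $\exists z\in\Delta^1_1(t)$ \cite[4D.2, 4D.3]{Mo}.
\item[(F3)] If $\VL$, then $\ww$ has a $\Sigma^1_2$ well-ordering $\prec$ of type $\omega_1$ such that $\Sigma^1_2$ is closed under the quantifier $\forall d\prec z$ \cite[5A, 8F]{Mo}.
\item[(F4)] If $t$ computes a well-founded relation with a point of rank $\alpha$, then $\alpha<\omega_1^t$, and so every real in $L_\alpha$ is $\Delta^1_1(t)$ \cite{Sa}.
\end{enumerate}
If $\VL$, every real lies in some $L_\alpha$ with $\alpha<\omega_1$. So (F4) and Proposition \ref{ideal}(b) give:
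\begin{equation} \label{two}
\text{for every real $z$, every large set has a member $t$ with } z\in\Delta^1_1(t).
\end{equation}

\begin{prop} \label{core}
Assume $\VL$. There is a $\Pi^1_1$ set $F\subseteq2^\omega\times T$ with countable sections such that
\begin{enumerate}
\item[(i)] $\{x : F_x\cap B_x\ne\emptyset\}$ is Borel for every Borel $B\subseteq2^\omega\times T$;
\item[(ii)] $F$ is not covered by countably many $\mathbf{\Sigma}^1_2$ graphs.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in2^\omega$ put
\[
S_x=\{d\in D : d\preceq x \text{ and } B^d_x\text{ is small}\},\qquad M_x=\bigcup_{d\in S_x}B^d_x.
\]
The set $M_x$ is small. Let $c_x$ be the $\prec$-least real which is not $\Delta^1_2(x)$. A \textbf{task} for $x$ is a pair $(b,c)$ such that $b\in D$, $b\preceq x$, $B^b_x$ is large, and $c\preceq c_x$. There are only countably many tasks for $x$. For each of them we shall choose a point $t\in B^b_x\setminus M_x$ with $b,c\in\Delta^1_1(t)$.

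Consider the statement ``$(b,c)$ is a task for $x$, and $e$ codes a list $(e_n)$, of length at most $\omega$, of the members of $S_x$''. It is $\Sigma^1_2$ by (F2), (F3) and Proposition \ref{ideal}(c). Indeed, $c\preceq c_x$ says that every $d\prec c$ is $\Delta^1_2(x)$. The clause on $e$ says that each $e_n$ is in $S_x$, and that each $d\preceq x$ is listed, or is not in $D$, or is in $D$ with $B^d_x$ large. Write the statement as $\exists u\,\Psi(x,b,c,e,u)$, where $\Psi$ is $\Pi^1_1$, and define
\begin{align*}
R(x,b,c,t)\iff{}& b,c\in\Delta^1_1(t)\ \wedge\ \exists e,u\in\Delta^1_1(t)\\
&\quad\big[\Psi(x,b,c,e,u)\ \wedge\ t\in B^b_x\ \wedge\ \forall n\ (t\notin B^{e_n}_x)\big].
\end{align*}
By (F2), $R$ is $\Pi^1_1$. If $R(x,b,c,t)$ holds, then $(b,c)$ is a task for $x$ and $t\in B^b_x\setminus M_x$. Conversely, given a task $(b,c)$ for $x$, fix $e$ and $u$ satisfying $\Psi$. The set $B^b_x\setminus M_x$ is large, so by \eqref{two} it has a member $t$ with $b,c,e,u\in\Delta^1_1(t)$. Then $R(x,b,c,t)$ holds.

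By (F1), let $R^*\subseteq R$ be a $\Pi^1_1$ relation which chooses one such $t$ for each $x$ and each task for $x$. Put
\[
F=\{(x,t) : \exists b,c\ R^*(x,b,c,t)\}.
\]
The sections of $F$ are countable. Since $R^*\subseteq R$, the quantifiers on $b$ and $c$ can be restricted to $\Delta^1_1(t)$. So $F$ is $\Pi^1_1$.

For (i), let $B=B^b$ and $x\succeq b$. If $B_x$ is small, it is contained in $M_x$ and so misses $F_x$. If $B_x$ is large, it contains the point chosen for the task $(b,c_x)$. Thus the set in (i) differs by a countable set from the Borel set $\{x : B_x\text{ is large}\}$.

For (ii), suppose $F$ is covered by countably many graphs, each $\Sigma^1_2$ in the real $r$. Let $b$ be a code for $2^\omega\times T$. Uncountably many $x$ compute $r$, so one of them satisfies $x\succeq b$. The point $t$ chosen for this $x$ and the task $(b,c_x)$ is the only member of a $\Sigma^1_2(x)$ set, so $t\in\Delta^1_2(x)$. Since $c_x\in\Delta^1_1(t)$, we get $c_x\in\Delta^1_2(x)$, a contradiction.
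\end{proof}

It remains to place a copy of $F$ inside $P$.

\begin{thm} \label{main}
Assume $\VL$. Let $P\subseteq\ww\times\ww$ be closed, with nonempty, perfect, pairwise disjoint sections. Then $P$ contains a special $\mathbf{\Pi}^1_1$ set $G$ if and only if $(*)$ holds. In that case $G$ can be chosen so that it is not even covered by countably many $\mathbf{\Sigma}^1_2$ graphs.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{nec}. Let the maps $f_n$ witness $(*)$.

The pairs $(x,g)$ such that $g$ is a continuous injection of $T$ into $P_x$ form a Borel subset of $X\times C(T,Y)$. Its sections are nonempty because each $P_x$ is perfect. By the Jankov--von Neumann theorem \cite[18.1]{Ke} it has a Baire measurable selection $x\mapsto g_x$. This is continuous on a dense $G_\delta$ set, hence on the range of some continuous injection $k\colon2^\omega\to X$. So
\[
j(x,t)=\big(k(x),\,g_{k(x)}(t)\big)
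\]
is a homeomorphism of $2^\omega\times T$ onto a compact subset of $P$. With $F$ from Proposition \ref{core}, let
\[
G=j(F)\cup\bigcup_n\operatorname{graph}(f_n).
\]
This is a $\mathbf{\Pi}^1_1$ subset of $P$ which satisfies (1) of Definition \ref{special}.

For Borel $B\subseteq Y$, the set $\{x : B\cap G_x\ne\emptyset\}$ is the union of the sets $f_n^{-1}(B)$ and of the image under $k$ of the projection of $F\cap j^{-1}(X\times B)$. It is Borel by (i). Moreover, $|B\cap G_x|\ge n$ if and only if there are pairwise disjoint basic open sets $V_1,\dots,V_n$ such that each $B\cap V_i$ meets $G_x$. This proves (2).

The preimage under $j$ of a $\mathbf{\Sigma}^1_2$ graph is a $\mathbf{\Sigma}^1_2$ graph, so (ii) gives (3) in the stronger form stated. For (4), let $H$ be a nonempty basic open set missing the compact set $k(2^\omega)$. It is perfect, and over it $G$ consists of the disjoint graphs of the $f_n$.
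\end{proof}

In particular, under $\VL$ the set $P^0$ contains a special set, and Theorem \ref{dis} gives a counterexample to Maharam's question whose set of atoms is coanalytic. Both of our constructions list the reals in type $\omega_1$, so they leave open the following question from \cite{BJM}.

\begin{prob}
Can a negative answer to Maharam's question be proved in ZFC alone?
\end{prob}

\end{document}
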